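# Minors, Pfaffians and the radical of Brauer algebras: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini determined which diagrammatic minors of order $n+1$ lie in the radical of the Brauer algebra $\mathcal B_f^{(n)}$, and which diagrammatic Pfaffians of order $2(n+1)$ lie in that of $\mathcal B_f^{(-2n)}$. They are the ones whose diagrams all have at most $n$ vertical edges. We prove this directly from the multiplication rule, without Invariant Theory or the representation theory of Brauer algebras. Sufficiency is a pigeonhole argument, valid over any commutative ring. Necessity comes from one explicit non-nilpotent product, over any field in which $(n+1)!\neq0$. As an application, we deduce Gavarini's two conjectures on the radical in characteristic zero.

## Introduction

The algebras $\mathcal B_f^{(x)}$ were introduced by Brauer [Br] to describe the endomorphisms of tensor space commuting with an orthogonal group ($x=n$) or a symplectic group ($x=-2n$). In characteristic zero they are semisimple unless $x$ is an integer [Wz], and the exact criterion is known [Ru], [RS]. When semisimplicity fails, one would like to write down elements of the radical in terms of diagrams.

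This was done by Gavarini in [Ga2]. The kernel of the action on tensor space contains the radical, and it is spanned by certain sums of diagrams, called minors or Pfaffians. The main result of that paper (Theorems 5.3 and 5.5 there) says that, in characteristic zero, such a sum lies in the radical if and only if it lies in the step $\mathcal B_f^{(x)}\big([(f-n+1)/2]\big)$ of the standard series. The proof uses both Fundamental Theorems of Invariant Theory, Wenzl's decomposition of the centralizer algebras, Brown's generalized matrix algebras, and a description of the ideals of symmetric group algebras generated by symmetrizers and antisymmetrizers. Later work on minors and Pfaffians ([LZ1], [LZ2], [HX], [BEG]) concentrates on generators and bases for the kernel. I do not know of another proof of the theorem on the radical.

The proof given here uses none of those tools. A minor or Pfaffian has $2n+2$ moving vertices, and it vanishes as soon as two of them are joined. If we place it between two diagrams with at most $n$ vertical edges each, at most $2n$ of these vertices can reach the outside, so the product is zero. This gives one implication (Theorem 3.2). For the other, we bend some edges to obtain an element whose permutation part is a symmetrizer or an antisymmetrizer, and which therefore is not nilpotent (Theorem 3.3). The orthogonal case, the symplectic case and the case $x=0$ are treated together. The hypotheses on the ground ring are also weaker than in [Ga2].

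Several ingredients have precedents. Lemma 2.3 is a form of [Ga1, Lemma 3.9] and [Ga2, Lemma 5.4] (compare the annihilation theorem of [LZ1]); we prove it from scratch. The bending step is taken from the proof of Theorem 5.5 in [Ga2]. Diagrams with rows of unequal length are those of the Brauer category [LZ2], and quasi-idempotent minors and Pfaffians are studied in [LZ1] and [LZ2]. Ideals of cube zero occur in [Bw] and, for $n=1$ and $f$ even, in [Ga2, Theorem 6.3]. What is added here is the pigeonhole argument, and the observation that a non-nilpotency test replaces the analysis of the semisimple quotient.

The proof is contained in §§1–3 and depends on no cited result. In §4, which does use Invariant Theory, we settle Conjectures 5.10 and 5.14 of [Ga2] in characteristic zero.

## §1 Diagrams and the standard series

**1.1 Diagrams.** Let $\Bbbk$ be a commutative ring with $1$, and let $x\in\Bbbk$. An *$(\ell,m)$-diagram* is a perfect matching of a top row of $\ell$ vertices together with a bottom row of $m$ vertices. An edge within one row is an *arc*, and an edge between the two rows is *vertical*. The *rank* of a diagram is its number of vertical edges.

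To multiply an $(\ell,m)$-diagram $\mathbf a$ by an $(m,q)$-diagram $\mathbf b$, identify the bottom row of $\mathbf a$ with the top row of $\mathbf b$. The paths in the resulting graph form an $(\ell,q)$-diagram. The product $\mathbf{ab}$ is that diagram multiplied by $x^c$, where $c$ is the number of cycles. This product is associative, and the rank of the resulting diagram is at most that of either factor.

**1.2 The Brauer algebra.** The Brauer algebra $\mathcal B_f^{(x)}$ is the free $\Bbbk$-module on the $(f,f)$-diagrams, with this product. Turning diagrams upside down is an anti-automorphism, denoted $\mathbf d\mapsto\mathbf d^*$. The $(m,m)$-diagrams of rank $m$ form the symmetric group $S_m$. Sending all other diagrams to zero defines an algebra homomorphism
$$\mathcal B_m^{(x)}\longrightarrow\Bbbk[S_m].\tag{1.1}$$

We write $\mathrm{Rad}$ for the Jacobson radical. It contains every nilpotent ideal, and for a finite-dimensional algebra over a field it is itself nilpotent.

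**1.3 The standard series.** Let $\mathcal B_f^{(x)}(k)$ be the two-sided ideal spanned by the diagrams with at least $k$ arcs in each row. From now on we fix integers $f\ge1$ and $n\ge0$, and put
$$\mathcal B:=\mathcal B_f^{(x)},\qquad \mathcal J:=\mathcal B_f^{(x)}\big([(f-n+1)/2]\big),$$
where $[\ ]$ is the integer part. A diagram with $h$ arcs in each row has rank $f-2h$. Hence *$\mathcal J$ is the span of the diagrams of rank at most $n$.*

## §2 Minors and Pfaffians

**Definition 2.1.** Given two rows of vertices, choose a set $M$ of $2n+2$ *moving* vertices, and a perfect matching $F$ of the remaining vertices. The edges of $F$ are called *fixed*.

*(a)* Let $x=n$. Split $M$ into $I=\{i_1,\dots,i_{n+1}\}$ and $I'=\{j_1,\dots,j_{n+1}\}$. The corresponding *minor of order $n+1$* is
$$\pm\sum_{\sigma\in S_{n+1}}\mathrm{sgn}(\sigma)\,\big(F\cup\{i_1j_{\sigma(1)},\dots,i_{n+1}j_{\sigma(n+1)}\}\big).$$

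*(b)* Let $x=-2n$. The corresponding *Pfaffian of order $2(n+1)$* is
$$\pm\sum_P\,(F\cup P),$$
where $P$ runs over all perfect matchings of $M$.

We use the word *relator* for a minor in case (a) and for a Pfaffian in case (b). The diagrams in the sum are its *terms*.

**Remark 2.2.** These are the elements considered in [Ga2], in the diagrammatic form of Remarks 4.7 there. For $n=0$ we have $x=0$, and a relator is just a single diagram, up to sign. So the case $x=0$ needs no separate treatment.

Let $X\in\mathcal B$ be a relator, $\mathbf a$ an $(\ell,f)$-diagram and $\mathbf b$ an $(f,m)$-diagram. Let $\Gamma$ be the graph obtained by stacking $\mathbf a$, the fixed edges of $X$, and $\mathbf b$. In $\Gamma$, the moving vertices and the vertices of the two outer rows have degree $1$, and all others have degree $2$. So $\Gamma$ is a disjoint union of paths and, say, $c$ cycles.

**Lemma 2.3.**

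*(a) If a path of $\Gamma$ joins two moving vertices, then $\mathbf aX\mathbf b=0$.*

*(b) Otherwise $\mathbf aX\mathbf b=x^c\,Y$, where $Y$ is a relator of the same kind. Its moving vertices are the outer ends of the paths starting in $M$, and its fixed edges are given by the remaining paths.*

*Proof.* Each term of $X$ has the form $F\cup P$, and its contribution to $\mathbf aX\mathbf b$ is read off from the graph $\Gamma\cup P$. In case (b), adding $P$ closes no new cycle, and the paths carry $P$ to the outer rows. This proves (b).

For (a), let the path join $v$ and $w$. Absorbing this path turns $P$ into a matching $P'$ of $M\setminus\{v,w\}$, as follows. If $vw\in P$, that edge closes a cycle, which we replace by a factor $x$. If not, the edges $vv'$ and $ww'$ of $P$ merge into one edge $v'w'$. The rest of the computation depends only on $P'$. So it suffices to show that every $P'$ receives total coefficient zero.

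*Pfaffians.* The matching $P'$ comes from $P'\cup\{vw\}$, with factor $x$. It also comes from $2n$ other matchings, obtained by choosing one of the $n$ edges of $P'$ and attaching its ends to $v,w$ in one of two ways. The total is $\pm(x+2n)=0$.

*Minors, with $v\in I$ and $w\in I'$.* Here $P'$ matches $I\setminus\{v\}$ with $I'\setminus\{w\}$. It comes from $P'\cup\{vw\}$, with factor $x$, and from $n$ other matchings, one for each edge of $P'$. Each of those differs from $P'\cup\{vw\}$ by a transposition, so it has the opposite sign. The total is $\pm(x-n)=0$.

*Minors, with $v,w$ both in $I$ or both in $I'$.* Exchanging the partners of $v$ and $w$ preserves $P'$ and reverses the sign. So the terms cancel in pairs. $\square$

## §3 The relators in the radical

**3.1 The statement.** Gavarini's theorem asserts that, over a field of characteristic zero, every relator $X\in\mathcal B$ satisfies
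$$X\in\mathrm{Rad}(\mathcal B)\iff X\in\mathcal J .$$
The two implications are Theorems 5.3 and 5.5 of [Ga2]. Parts (a), (b) and (c) of those theorems concern minors, the case $n=0$, and Pfaffians respectively. We prove both implications under weaker hypotheses.

**Theorem 3.2.** *Let $\Bbbk$ be any commutative ring. Then $\mathcal JX\mathcal J=0$ for every relator $X\in\mathcal B$. Consequently, the relators lying in $\mathcal J$ generate an ideal of cube zero, and they belong to $\mathrm{Rad}(\mathcal B)$.*

*Proof.* Let $\mathbf a,\mathbf b$ be diagrams of rank at most $n$. A path of $\Gamma$ from a moving vertex to an outer row must use a vertical edge of $\mathbf a$ or of $\mathbf b$. There are at most $2n$ such edges, and there are $2n+2$ moving vertices. Since the paths are disjoint, one of them must join two moving vertices. Hence $\mathbf aX\mathbf b=0$ by Lemma 2.3(a).

If $\mathcal N$ is the ideal generated by the relators lying in $\mathcal J$, then $\mathcal N\subseteq\mathcal J$, and so $\mathcal N^3\subseteq\mathcal J\mathcal N\mathcal J=0$. $\square$

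**Theorem 3.3.** *Let $\Bbbk$ be a field in which $(n+1)!\ne0$. If a relator $X\in\mathcal B$ does not lie in $\mathcal J$, then it does not lie in $\mathrm{Rad}(\mathcal B)$.*

*Proof.* Replacing $X$ by $X^*$ if necessary, we may assume that it has $n+1-u$ moving vertices in the top row and $n+1+u$ in the bottom row, with $u\ge0$. Let $t$ be its number of fixed vertical edges. Every term of $X$ has rank at most
$$m:=(n+1-u)+t .$$
Since $X\notin\mathcal J$, we have $m\ge n+1$, that is, $t\ge u$.

Build an $(m,f)$-diagram $\mathbf a$ and an $(f,m)$-diagram $\mathbf b$ as follows.

1. In $\mathbf a$, join the $m$ outer vertices to the $n+1-u$ top moving vertices and to the upper ends of the $t$ fixed vertical edges.
2. In $\mathbf b$, use $u$ arcs to join $u$ bottom moving vertices to the lower ends of $u$ fixed vertical edges. Join the other $n+1$ bottom moving vertices and the other $t-u$ lower ends to the $m$ outer vertices.
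3. Only the ends of the fixed arcs of $X$ remain. If the top row has fixed arcs $y_1z_1,\dots,y_qz_q$, thread one edge through them: replace one vertical edge $vw$ of $\mathbf a$ by the edges $vy_1,\,z_1y_2,\,\dots,\,z_qw$. Do the same in $\mathbf b$ for the bottom row.

The graph $\Gamma$ has no cycles, and every moving vertex is joined to an outer row. By Lemma 2.3(b), $Y:=\mathbf aX\mathbf b$ is a relator in $\mathcal B_m^{(x)}$. It has $n+1$ moving vertices in each row, and all its fixed edges are vertical.

Some term of $Y$ is a permutation. This is clear for a Pfaffian. For a minor, suppose the top row has $e$ vertices of $I$ and $n+1-e$ of $I'$. Then the bottom row has $e$ vertices of $I'$ and $n+1-e$ of $I$, so all of them can be matched vertically.

After permuting the outer vertices of $\mathbf b$, we may assume that this term is the identity. The image of $Y$ under (1.1) is then
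$$y=\pm\sum_{g\in G}\chi(g)\,g ,$$
where $G=S_{n+1}$ and $\chi=1$ for a Pfaffian, while $G=S_e\times S_{n+1-e}$ and $\chi=\mathrm{sgn}$ for a minor. Thus $y\neq0$ and $y^2=\pm|G|\,y$. As $|G|$ divides $(n+1)!$, the element $y$ is not nilpotent, and so neither is $Y$.

Finally, $Y^{N+1}=\mathbf a\,(X\mathbf{ba})^N X\mathbf b$ for all $N$. Hence $X\cdot\mathbf{ba}\in X\mathcal B$ is not nilpotent, and $X\notin\mathrm{Rad}(\mathcal B)$. $\square$

This completes the proof of the statement in §3.1.

**3.4 Positive characteristic.** In characteristic $p>0$, [Ga2, Theorems 5.17 and 5.18] obtains the two implications for $p>f$, the first under the extra assumption that tensor space is semisimple. Theorem 3.2 needs neither assumption. Theorem 3.3 needs only $p>n+1$, which follows from $p>f$ because relators exist only when $f\ge n+1$.

The bound $p>n+1$ is sharp. Suppose $p\le n+1$ and take $f=n+1$. Let $X$ be the sum of all diagrams if $x=-2n$, or $\sum_{\sigma\in S_f}\mathrm{sgn}(\sigma)\sigma$ if $x=n$. This is a relator outside $\mathcal J$. On either side, permutations multiply $X$ by $\pm1$, and all other diagrams kill it by Lemma 2.3(a). So $\Bbbk X$ is an ideal, and $X^2=(n+1)!\,X=0$. Hence $X$ lies in the radical.

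## §4 Application: two conjectures on the radical

**4.1 The input from Invariant Theory.** In this section $\Bbbk$ is a field of characteristic zero and $n\ge1$. Let $\mathcal K$ be the span of all relators in $\mathcal B$, and let $\mathcal R$ be the span of those lying in $\mathcal J$.

We use the following classical fact. Over $\mathbb C$, the algebra $\mathcal B_f^{(n)}$ maps onto $\mathrm{End}_{O_n}\big((\mathbb C^n)^{\otimes f}\big)$, and $\mathcal B_f^{(-2n)}$ maps onto $\mathrm{End}_{Sp_{2n}}\big((\mathbb C^{2n})^{\otimes f}\big)$. In both cases the kernel is $\mathcal K$ (see [Br], [We], and [Ga1, §3] for this form). The groups are reductive, so
$$\mathcal K\ \text{ is an ideal, and }\ \mathcal B/\mathcal K\ \text{ is semisimple.}\tag{4.1}$$
Since $\mathcal B$ and $\mathcal K$ are defined over $\mathbb Q$, (4.1) holds over every field of characteristic zero.

Let $H^\mu_{f,h}$, for $\mu\vdash f-2h$, be the usual cell modules [Ga2, §2.6]. Parts (a) and (b) below give Conjectures 5.10 and 5.14 of [Ga2]. In the orthogonal case, (b) is close to the description of the radicals of cell modules in [LZ1].

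**Theorem 4.2.**

*(a) $\mathrm{Rad}(\mathcal J)=\mathrm{Rad}(\mathcal B)\cap\mathcal J=\mathcal R$.*

*(b) $\mathrm{Rad}(H)=\mathcal R H$ for every finite-dimensional $\mathcal B$-module $H$ with $\mathcal JH=H$. This applies to $H^\mu_{f,h}$ whenever $f-2h\le n$.*

*Proof.* (a) The first equality holds for every ideal of a ring. By Theorem 3.2 and (4.1),
$$\mathcal R\subseteq\mathrm{Rad}(\mathcal B)\cap\mathcal J\subseteq\mathcal K\cap\mathcal J .$$
It remains to show that $\mathcal K\cap\mathcal J\subseteq\mathcal R$.

The image of $\mathcal J$ in the semisimple algebra $\mathcal B/\mathcal K$ is an ideal, so it has an identity element. Lift that element to $\varepsilon\in\mathcal J$. Then $z-\varepsilon z\in\mathcal K$ for all $z\in\mathcal J$.

A diagram $\mathbf d$ with $h$ arcs in each row satisfies $\mathbf d\mathbf d^*\mathbf d=x^{2h}\mathbf d$. As $x\ne0$, this gives $\mathcal J=\mathcal J^2$. So any $z\in\mathcal K\cap\mathcal J$ can be written as $\sum_i z_iz_i'$ with $z_i,z_i'\in\mathcal J$, and
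$$z=\varepsilon z+\sum_i(z_i-\varepsilon z_i)\,z_i'\ \in\ \mathcal J\mathcal K+\mathcal K\mathcal J .$$
By Lemma 2.3, the product of a relator and a diagram in $\mathcal J$, in either order, is zero or a non-zero multiple of a relator. That relator lies in $\mathcal J$, because the product does. Hence $z\in\mathcal R$.

(b) Using (a), we have
$$\mathrm{Rad}(H)=\mathrm{Rad}(\mathcal B)H=\mathrm{Rad}(\mathcal B)\mathcal JH\subseteq\mathcal RH\subseteq\mathrm{Rad}(H).$$
The module $H^\mu_{f,h}$ is spanned by vectors $\xi\otimes v$, where $\xi$ lies in the Specht module of $\mu$ and $v$ is an arrangement of $h$ disjoint arcs on $f$ vertices. Take the diagram with arcs $v$ in both rows and straight vertical edges elsewhere. It multiplies $\xi\otimes v$ by $x^h\neq0$, and it lies in $\mathcal J$ when $f-2h\le n$. So $\mathcal JH^\mu_{f,h}=H^\mu_{f,h}$. $\square$

**Remark 4.3.** The end of §5 of [Ga2] also proposes these conjectures in characteristic $p>f$. Statement (a) fails in that generality. For $f=2$ and $n=p=3$ we have $\mathcal J=\mathcal B$, and $\mathcal R=0$ because there are no relators. But $x=0$ in $\Bbbk$, so the diagram of rank $0$ spans a non-zero ideal of square zero.
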